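# THE TYPICAL EVENT OF A MONOTONE-SEPARABLE NETWORK VIA A RENEWAL INEQUALITY

Claude

*Autonomous unpublished manuscript*

The stationary maximal dater of a monotone-separable network is the time the network needs to drain once its input is switched off. Baccelli and Foss proved that, under subexponential assumptions, a large maximal dater is caused by a single large service time. We give a short proof of their theorem from first principles. A comparison of the network with itself under a faster, periodic input yields a defective renewal inequality for the maximal dater. The theorem then follows from the definition of subexponentiality and Bonferroni's inequality. Neither Veraverbeke's theorem nor any other tail estimate for queues or random walks is used. The general tail bounds and the moment theorem of Baccelli and Foss follow as well.

*AMS subject classifications.* 60K25, 90B15, 60F10.

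*Key words and phrases.* Queueing network, maximal dater, subexponential distribution, single big jump, renewal inequality.

## 1. Introduction.

This paper gives a direct proof of the typical event theorem of Baccelli and Foss ([5], Theorem 8). The theorem concerns the monotone-separable networks of [4], such as tandem queues and generalized Jackson networks. It says that, outside an event of negligible probability, the maximal dater is large only if one past service time exceeds an explicit linear threshold. For the single-server queue, results of this type go back to Anantharam [1] and to Asmussen and Klüppelberg [2]. The network version underlies the exact asymptotics of [6] and [7].

The proof in [5], the only one we know of, groups customers into batches of size $L$ and bounds the network by a $GI/GI/1$ queue which serves these batches. Veraverbeke's theorem [12] gives the tail for this queue, and from the tail its typical event is derived. That event is transferred to the network with the help of a fork-join lower bound. A large batch is then resolved into one large service time, and $L$ is sent to infinity. Upper-bound single-server queues remain the tool in later work on light tails [11] and on busy periods [10]. The proof below works with individual customers of the network itself, and replaces these stages by one pathwise inequality.

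Section 2 recalls the model and proves the few facts we need about it. Batches appear only there, in the classical proof of stability.

Section 3 contains the new step, an inequality
$$Z\le R+(J+Z^*)^+$$
for the maximal dater $Z$. Here $R$ is a constant, $Z^*$ is a copy of $Z$ independent of $J$, and $J$ equals $-\infty$ with probability close to one. The stopping time behind it is inspired by Zachary's proof [13] of Veraverbeke's theorem, in which a random walk is stopped on first crossing a tilted level. A general network has no underlying random walk. We monitor instead the same network fed at a faster pace.

Section 4 deduces that a large maximal dater requires a large customer. The inequality is applied once, without iteration. The argument is closed by taking the supremum of a ratio of tails, a device borrowed from the usual proof of Kesten's bound ([8], Lemma 1.3.5).

Section 5 proves the typical event theorem (Theorem 2 below), together with the bounds of Theorems 5 and 6 of [5]. The estimate of pairwise intersections and the lower bound by the law of large numbers used there are standard; compare [5], Section A.1, and [13].

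The Appendix is not needed for the main theorem. It recovers the moment theorem of [5] and treats dependent interarrival times.

## 2. Preliminaries on monotone-separable networks.

**2.1. *Framework.*** An input is a nondecreasing sequence $N=\{T_n\}_{n\in\mathbb Z}$ of arrival epochs. Customer $n$ carries a mark $\zeta_n$, which encodes its service times and route. For $m\le n$, the epoch at which an initially empty network finishes with customers $m,\dots,n$ is
$$X_{[m,n]}(N)=f_{n-m+1}\big((T_l,\zeta_l)_{m\le l\le n}\big),$$
where the $f_k$ are real-valued measurable functions. Following [4], we require four properties, for every input and every value of the marks.

1. *Causality:* $X_{[m,n]}(N)\ge T_n$.
2. *Monotonicity:* $X_{[m,n]}(N)$ is nondecreasing in $(T_m,\dots,T_n)$.
3. *Homogeneity:* $X_{[m,n]}(N+u)=X_{[m,n]}(N)+u$ for $u\in\mathbb R$.
4. *Separability:* $X_{[m,n]}(N)=X_{[l+1,n]}(N)$ whenever $m\le l<n$ and $X_{[m,l]}(N)\le T_{l+1}$.

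When two inputs are compared, they always carry the same marks. The next lemma is a two-input form of the postponement argument of [4] and [5].

**Lemma 1.** *Let $m\le l<n$, let $N=\{T_i\}$ and $N'=\{T_i'\}$ be inputs, and let $u\in\mathbb R$. If $T_i\le T'_i+u$ for $l<i\le n$ and $X_{[m,l]}(N)\le T'_{l+1}+u$, then*
$$X_{[m,n]}(N)\le u+X_{[l+1,n]}(N').$$

*Proof.* Postpone customer $i$ to time $T'_i+u$ for $l<i\le n$. The epochs remain ordered by causality, and $X_{[m,n]}$ does not decrease. Its new value is $u+X_{[l+1,n]}(N')$, by separability and homogeneity. □

Let $Q$ be the input whose epochs all equal $0$. The choice $N'=Q$ gives
$$X_{[m,n]}(N)\le \max\big(X_{[m,l]}(N),T_n\big)+X_{[l+1,n]}(Q).\tag{1}$$

**2.2. *Maximal daters.*** Write $\tau_n=T_{n+1}-T_n$ and $Z_{[m,n]}=X_{[m,n]}(N)-T_n\ge0$. By homogeneity, $Z_{[m,n]}$ is a function of $\zeta_m,\dots,\zeta_n$ and $\tau_m,\dots,\tau_{n-1}$. In particular, $Z_n:=Z_{[n,n]}=X_{[n,n]}(Q)$ depends on $\zeta_n$ alone.

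If customer $m-1$ is brought forward by $Z_{m-1}$, it is finished by time $T_m$. Monotonicity and separability therefore give $Z_{[m-1,n]}\ge Z_{[m,n]}$. So we may define
$$Z_{(-\infty,n]}=\lim_{m\to-\infty}Z_{[m,n]},\qquad Z=Z_{(-\infty,0]},$$
and $Z$ is the *stationary maximal dater*. From (1) with $l=n-1$,
$$X_{[m,n]}(N)\le T_n+Z_n+Z_{(-\infty,n-1]},\qquad m<n.\tag{2}$$

**2.3. *Stochastic assumptions and stability.*** From now on $T_0=0$, and the following holds.

**(IA)** $\{\zeta_n\}$ and $\{\tau_n\}$ are independent i.i.d. sequences, with $a=\mathbf E\tau_0<\infty$ and $\mathbf EZ_0<\infty$.

By (1) with $N=Q$, the sequence $\mathbf EX_{[1,n]}(Q)$ is finite and subadditive. Hence
$$b=\gamma(0)=\lim_{n\to\infty}n^{-1}\,\mathbf EX_{[1,n]}(Q)$$
exists. As in [5], we assume throughout that $b<a$.

**Lemma 2** (Stability [4]). *$Z<\infty$ a.s.*

*Proof.* Choose $L$ so that the i.i.d. variables $\sigma_i=X_{[-iL+1,-(i-1)L]}(Q)$ have mean less than $La$. Iterating (1) gives $Z\le\sup_{i\ge1}(\sigma_1+\dots+\sigma_i+T_{-(i-1)L})$. This is finite by the strong law of large numbers (SLLN). □

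## 3. Renewal inequality for the stationary maximal dater.

The network remains stable if customers arrive every $\beta$ time units, where $b<\beta<a-s$. Compared with this schedule, the true input has a slack of at least $s$ per customer in the long run. A backlog left by customer $-n$ should therefore be reduced by $ns$ at time $0$. The next lemma makes this precise, with no assumption on tails.

**Lemma 3** (Renewal inequality). *Let $0<s<a-b$ and $\varepsilon>0$. There exist a constant $R>0$ and, on an enlarged probability space, independent random variables $J\in[-\infty,\infty)$ and $Z^*$, with $Z^*$ distributed as $Z$, such that*
$$Z\le R+(J+Z^*)^+\qquad\text{and}\qquad J\le\sup_{n\ge0}(Z_{-n}-ns).\tag{3}$$
*The restriction to $\mathbb R$ of the law of $J$ has mass at most $\varepsilon$ and a density bounded by $\mathbf P(Z_0>y)/s$.*

*Proof.* Fix $\beta\in(b,a-s)$ and let $D=\{n\beta\}$ be the periodic input. For $M>0$, put
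$$\nu=\inf\big\{n\ge0:\ X_{[-n,0]}(D)>M\ \text{ or }\ T_{-n-1}+(n+1)(\beta+s)>M\big\}.$$
Both sequences in this definition are a.s. bounded above, the first by Lemma 2 applied to $D$ and the second by the SLLN. We can thus choose $M$ so that $\mathbf P(\nu<\infty)\le\varepsilon$. On $\{\nu=n\}$, put
$$V=Z_{-n}-ns,\qquad Z^*=Z_{(-\infty,-n-1]}.$$
On $\{\nu=\infty\}$, put $V=-\infty$ and take for $Z^*$ a copy of $Z$ independent of everything else.

The event $\{\nu=n\}$ and the variable $Z_{-n}$ are determined by $(\zeta_i,\tau_{i-1})_{-n\le i\le0}$, whereas $Z_{(-\infty,-n-1]}$ is determined by $(\zeta_i,\tau_{i-1})_{i<-n}$. Hence $Z^*$ is independent of $V$ and distributed as $Z$.

We claim that $Z\le M+u$, where $u=M+(V+Z^*)^+$. By the definition of $\nu$,
$$T_{-k}\le M-k\beta-ks\qquad\text{for all integers }0\le k\le\nu.\tag{4}$$
If $\nu=\infty$, then (4) gives $X_{[-n,0]}(N)\le M+X_{[-n,0]}(D)\le2M$ for all $n$, as claimed. If $\nu=n$ and $m<-n$, then (2) and (4) give
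$$X_{[m,-n]}(N)\le T_{-n}+Z_{-n}+Z^*\le-n\beta+u.$$
For $n=0$, this suffices. For $n\ge1$, this bound and (4) verify the hypotheses of Lemma 1 with $l=-n$ and $N'=D$, so that
$$X_{[m,0]}(N)\le u+X_{[-n+1,0]}(D)\le u+M.$$
The claim follows on letting $m\to-\infty$.

Finally, let $J=V-U$, where $U$ is uniform on $[0,s]$ and independent of everything else. Then (3) holds with $R=2M+s$. The density of $J$ at $y\in\mathbb R$ is
$$\frac1s\,\mathbf P(y<V\le y+s)\le\frac1s\sum_{n\ge0}\mathbf P\big(y+ns<Z_{-n}\le y+(n+1)s\big)=\frac1s\,\mathbf P(Z_0>y).\qquad\square$$

## 4. Subexponential tail of the maximal dater.

**4.1. *Assumptions and notation.*** Unless stated otherwise, limits are taken as $x\to\infty$. Let $F$ be a distribution function on $[0,\infty)$ with finite mean, and let $\overline F=1-F$. Its integrated tail distribution $F^s$ is the distribution on $[0,\infty)$ with tail
$$G(x)=\overline{F}{}^s(x)=\min\Big(1,\int_x^\infty\overline F(y)\,dy\Big).$$
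We assume that $F^s$ is subexponential. This means that $G>0$ and $\mathbf P(\xi+\xi'>x)\sim2G(x)$ for independent $\xi,\xi'$ with law $F^s$.

We need three standard consequences. For fixed $h\ge0$ and $x>h$, the cases $\xi>x$, $\xi\le h$ and $h<\xi\le x$ give
$$\mathbf P(\xi+\xi'>x)\ge G(x)+(1-G(h))G(x)+\int_{(h,x]}G(x-y)\,dF^s(y).$$
Therefore
$$\int_{(h,x]}G(x-y)\,dF^s(y)\le(G(h)+o(1))\,G(x).\tag{5}$$
The left side is at least $G(x-h)(G(h)-G(x))$. Also, $\overline F(x)\le G(x-1)-G(x)$ for large $x$. Thus
$$G(x-h)\sim G(x),\qquad \overline F(x)=o(G(x)).\tag{6}$$
Lastly, for fixed $s>0$,
$$\sum_{n\ge0}\overline F(x+ns)\sim G(x)/s,\tag{7}$$
since for large $x$ the sum lies between $G(x)/s$ and $G(x)/s+\overline F(x)$.

**4.2. *Necessity of a large customer.***

**Theorem 1.** *Assume that $\mathbf P(Z_0>x)=O(\overline F(x))$. Let $0<s<a-b$ and*
$$B_x=\bigcup_{n\ge0}\{Z_{-n}>x+ns\}.$$
*Then $\mathbf P(Z>x)=O(G(x))$ and $\mathbf P(Z>x,B_x^c)=o(G(x))$.*

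*Proof.* Choose $C$ such that $\mathbf P(Z_0>y)/s\le C\overline F(y)$ for all $y\ge0$. The function
$$\kappa(x)=1+\sup_{0\le y\le x}\frac{\mathbf P(Z>y)}{G(y)}$$
is finite and nondecreasing. Fix $h\ge0$ with $G(h)<1$, so that $F^s$ has density $\overline F$ on $(h,\infty)$. Apply Lemma 3 with $\varepsilon=G(h)$, and take $x$ so large that $t=x-R>h$.

On $\{Z>x\}\cap B_x^c$, (3) gives $J+Z^*>t$ and $J\le x$. Splitting according to whether $J$ lies in $(-\infty,h]$, $(h,t]$ or $(t,x]$, we get
$$
\begin{aligned}
\mathbf P(Z>x,B_x^c)&\le G(h)\,\kappa(x)\,G(t-h)+C\kappa(x)\int_h^tG(t-y)\overline F(y)\,dy+C\big(G(t)-G(x)\big)\\
&\le\big((1+C)G(h)+o(1)\big)\,\kappa(x)\,G(x),
\end{aligned}
$$
by (5) and (6). Since $C$ does not depend on $h$, and $G(h)$ can be made arbitrarily small,
$$\mathbf P(Z>x,B_x^c)=o\big(\kappa(x)G(x)\big).\tag{8}$$

It remains to see that $\kappa$ is bounded. By (7), $\mathbf P(B_x)=O(G(x))$. Together with (8), this yields a constant $C'$ such that $\mathbf P(Z>y)/G(y)\le C'+\kappa(y)/2$ for all $y\ge0$. Taking the supremum over $y\le x$ gives $\kappa(x)\le1+C'+\kappa(x)/2$, that is, $\kappa(x)\le2(1+C')$. □

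## 5. Typical event of the network.

**5.1. *Network assumptions.*** With $F$ as in Section 4.1, we now add the remaining hypotheses of [5]. One may think of $Y_n^{(j)}$ as the work that customer $n$ brings to station $j$.

**(AA)** $Z_n=Y_n^{(1)}+\dots+Y_n^{(r)}$, where the vectors $(Y_n^{(1)},\dots,Y_n^{(r)})$ are nonnegative and form an i.i.d. sequence independent of $\{\tau_n\}$. Moreover, $X_{[-n,0]}(Q)\ge\sum_{i=-n}^0Y_i^{(j)}$ a.s. for all $n\ge0$ and all $j$.

**(SE)** $\mathbf P(Y_0^{(j)}>x)/\overline F(x)\to d^{(j)}\in[0,\infty)$ for each $j$, and $d=\sum_jd^{(j)}>0$.

**(H)** $\mathbf P(Z_0>x)\sim\mathbf P(\max_jY_0^{(j)}>x)\sim d\,\overline F(x)$.

In [5], (SE) also requires $F$ itself to be subexponential. We shall not use this.

Put $b^{(j)}=\mathbf EY_0^{(j)}$. Taking expectations in (AA) shows that $b^{(j)}\le b$. For $i\ne j$, (SE) and (H) give
$$\mathbf P(Y_0^{(i)}>x,\,Y_0^{(j)}>x)\le\sum_k\mathbf P(Y_0^{(k)}>x)-\mathbf P\big(\max_kY_0^{(k)}>x\big)=o(\overline F(x)).\tag{9}$$

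**5.2. *Probability of a large service time.*** Fix the following data.

- Integers $N_x\to\infty$ with $N_x\overline F(x)=o(G(x))$. These exist by (6), and the function $N_x$ of [5] has this property.
- Events $K_{n,x}^{(j)}$ such that $K_{n,x}^{(j)}$ is independent of $Y_{-n}^{(j)}$, and $\inf_{n\ge N_x}\mathbf P(K_{n,x}^{(j)})\to1$ for each $j$.
- Slopes $s_j>0$, and real sequences $\eta_n^{(j)}$ tending to $0$ as $n\to\infty$.

Define
$$A_{n,x}^{(j)}=K_{n,x}^{(j)}\cap\big\{Y_{-n}^{(j)}>x+n(s_j+\eta_n^{(j)})\big\},\qquad A_x^{(j)}=\bigcup_{n\ge N_x}A_{n,x}^{(j)},\qquad A_x=\bigcup_{j=1}^rA_x^{(j)}.\tag{10}$$

**Lemma 4.** *Under* (AA), (SE) *and* (H),
$$\mathbf P(A_x)\sim\sum_{j=1}^r\sum_{n\ge N_x}\mathbf P(A_{n,x}^{(j)})\sim G(x)\sum_{j=1}^r\frac{d^{(j)}}{s_j}.$$

*Proof.* Uniformly in $n\ge N_x$,
$$\mathbf P(A_{n,x}^{(j)})=(d^{(j)}+o(1))\,\overline F\big(x+n(s_j+\eta_n^{(j)})\big).$$
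The terms $n<N_x$ of (7) add up to at most $N_x\overline F(x)=o(G(x))$. The second equivalence thus follows by applying (7) with slopes $s_j\pm\delta$ and letting $\delta\downarrow0$.

For the first, by Bonferroni's inequality it suffices to show that the probabilities of the pairwise intersections sum to $o(G(x))$. Fix $0<s<\min_js_j$. For large $x$ and all $n\ge N_x$, we have $A_{n,x}^{(j)}\subset\{Y_{-n}^{(j)}>x+ns\}$. These larger events are independent for different $n$, so pairs with different $n$ contribute $O(G(x)^2)$ by (7). Pairs with the same $n$ contribute $o(G(x))$ by (9) and (7). □

**5.3. *The typical event theorem.***

**Theorem 2** (Baccelli and Foss [5], Theorems 5, 6 and 8). *Assume* (IA), (AA), (SE), (H) *and $b<a$. Take $s_1=\dots=s_r=a-b$ in* (10), *the other data being arbitrary. Then, for every random variable $\widetilde Z\le Z$,*
$$
\begin{aligned}
\mathbf P(\widetilde Z>x)&=\mathbf P(\widetilde Z>x,A_x)+o(G(x))\\
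&=\sum_{j=1}^r\mathbf P(\widetilde Z>x,A_x^{(j)})+o(G(x))\\
&=\sum_{j=1}^r\sum_{n\ge N_x}\mathbf P(\widetilde Z>x,A_{n,x}^{(j)})+o(G(x)).
\end{aligned}\tag{11}
$$
*Furthermore,*
$$\sum_{j=1}^r\frac{d^{(j)}}{a-b^{(j)}}\le\liminf_{x\to\infty}\frac{\mathbf P(Z>x)}{G(x)}\le\limsup_{x\to\infty}\frac{\mathbf P(Z>x)}{G(x)}\le\frac d{a-b}.\tag{12}$$
*Consequently,*
$$\mathbf P(Z>x)\sim\mathbf P(Z>x,A_x)\sim\sum_{j=1}^r\mathbf P(Z>x,A_x^{(j)})\sim\sum_{j=1}^r\sum_{n\ge N_x}\mathbf P(Z>x,A_{n,x}^{(j)}),$$
*and the same equivalences hold for every $\widetilde Z\le Z$ with $\liminf\mathbf P(\widetilde Z>x)/G(x)>0$.*

*Proof.* Let $0<s<a-b$ and let $B_x$ be as in Theorem 1. Since $Y_{-n}^{(j)}\le Z_{-n}$, we have $A_x\subset B_x$ for large $x$. By (H) and (7), $\mathbf P(B_x)\le(d/s+o(1))G(x)$. Theorem 1 and Lemma 4 now give
$$\mathbf P(Z>x,A_x^c)\le\mathbf P(Z>x,B_x^c)+\mathbf P(B_x)-\mathbf P(A_x)\le\Big(\frac ds-\frac d{a-b}+o(1)\Big)G(x).$$
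Letting $s\uparrow a-b$, we obtain $\mathbf P(Z>x,A_x^c)=o(G(x))$. This proves the first line of (11) and, with Lemma 4, the upper bound in (12).

Next,
$$\mathbf 1_{A_x}\le\sum_j\mathbf 1_{A_x^{(j)}}\le\sum_j\sum_{n\ge N_x}\mathbf 1_{A_{n,x}^{(j)}},$$
and by Lemma 4 the expectations of the two outer terms differ by $o(G(x))$. Integrating over $\{\widetilde Z>x\}$ gives the other two lines of (11).

For the lower bound, bring customers $-n,\dots,0$ forward to time $T_{-n}$. By monotonicity, homogeneity and (AA),
$$Z\ge T_{-n}+X_{[-n,0]}(Q)\ge Y_{-n}^{(j)}+S_n^{(j)},\qquad\text{where } S_n^{(j)}=T_{-n}+\sum_{i=-n+1}^0Y_i^{(j)}.\tag{13}$$
The variable $S_n^{(j)}$ is independent of $Y_{-n}^{(j)}$, and $S_n^{(j)}/n\to b^{(j)}-a$ a.s. We may therefore apply Lemma 4 to a second set of data: any slopes $s_j>a-b^{(j)}$, with $\eta_n^{(j)}=0$ and $K_{n,x}^{(j)}=\{S_n^{(j)}\ge-ns_j\}$. By (13), the corresponding union is contained in $\{Z>x\}$. So the lower limit in (12) is at least $\sum_jd^{(j)}/s_j$, and we let $s_j\downarrow a-b^{(j)}$.

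This lower bound is positive, so the final assertions follow from (11). □

**Example.** For the $GI/GI/1$ queue, $r=1$, $b^{(1)}=b$ and $Z$ is the stationary response time. The two bounds in (12) coincide. Veraverbeke's asymptotic for this queue is thus a consequence of the argument.

## APPENDIX

**A.1. Integrability of the maximal dater.** Lemma 3 also yields Corollary 4 and Theorem 2 of [5].

**Corollary 1.** *Assume* (IA) *and $b<a$, and let $q>0$. If $\mathbf EZ_0^{q+1}<\infty$, then $\mathbf EZ^q<\infty$. Under* (AA), *the converse holds.*

*Proof.* Apply Lemma 3 with $\varepsilon<3^{-q}$. The density bound gives
$$\mathbf E(J^+)^q\le s^{-1}\int_0^\infty y^q\,\mathbf P(Z_0>y)\,dy<\infty.$$
For $t>0$, (3) implies $Z\wedge t\le R+J^++(Z^*\wedge t)\mathbf 1_{\{J>-\infty\}}$, whence
$$\mathbf E(Z\wedge t)^q\le3^q\big(R^q+\mathbf E(J^+)^q+\varepsilon\,\mathbf E(Z\wedge t)^q\big).$$
So $\mathbf E(Z\wedge t)^q$ is bounded in $t$, and $\mathbf EZ^q<\infty$.

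For the converse, use the SLLN to choose $v>0$ such that the event $\{T_{-n}\ge-nv\text{ for all }n\ge0\}$ has probability at least $1/2$. Inequality (13) needs no tail assumption and gives $Z\ge Y_{-n}^{(j)}+T_{-n}$. By independence, for large $x$,
$$\mathbf P(Z>x)\ge\frac12\Big(1-\exp\Big\{-\sum_{n\ge0}\mathbf P(Y_0^{(j)}>x+nv)\Big\}\Big)\ge\frac{\mathbf E(Y_0^{(j)}-x)^+}{4v}.$$
If $\mathbf EZ^q<\infty$, integration against $x^{q-1}dx$ shows that $\mathbf E(Y_0^{(j)})^{q+1}<\infty$ for every $j$. □

**A.2. Dependent interarrival times.** Theorem 2 remains true under the weaker conditions on arrivals considered in [5], Remark 3 and Theorem 14. Let $\{\tau_n\}$ be stationary and ergodic with mean $a>b$, and independent of the marks and of the $Y_n^{(j)}$. Suppose that, for each $\alpha<a$, the variable $\psi_\alpha=\sup_{n\ge0}(T_{-n}+n\alpha)$ has tail $o(G(x))$.

Section 5 is unchanged, with the ergodic theorem in place of the SLLN, once we know that $\mathbf P(Z>x,B_x^c)=o(G(x))$ for $0<s<a-b$. We reduce this to periodic arrivals, as in [3] and [5]. We use one standard fact ([9], Chapter 3): if $\xi$ has the subexponential law $F^s$, and $\psi\ge0$ is independent of $\xi$ with tail $o(G(x))$, then $\mathbf P(\xi+\psi>x)\sim G(x)$.

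Fix $\alpha\in(b+s,a)$, put $\psi=\psi_\alpha$, and let $Z'$ be the maximal dater for the input $\{n\alpha\}$. Then $Z\le Z'+\psi$, the two terms are independent, and Theorem 1 applies to $Z'$. For $h=ks$ with $k$ a positive integer,
$$\mathbf P(Z>x,B_x^c)\le\mathbf P(Z'>x-h,B_{x-h}^c)+\mathbf P(B_{x-h}\setminus B_x)+\mathbf P(\psi>h,\,Z'+\psi>x).$$
The first term is $o(G(x))$ by Theorem 1 and (6). The second is at most
$$\sum_{n\ge0}\mathbf P\big(x+(n-k)s<Z_0\le x+ns\big)\le k\,\mathbf P(Z_0>x-h)=o(G(x)).$$
By Theorem 1, there is a constant $C$ with $\mathbf P(Z'>y)\le C\,\mathbf P(\xi>y)$ for all real $y$. The third term is therefore at most
$$C\big(\mathbf P(\xi+\psi>x)-\mathbf P(\psi\le h)G(x)\big)=C\big(\mathbf P(\psi>h)+o(1)\big)G(x).$$
Letting $k\to\infty$ completes the proof.
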